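\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\izfr}{\ensuremath{\mathrm{IZF}_R}}
\newcommand{\izfc}{\ensuremath{\mathrm{IZF}_C}}
\newcommand{\iizf}{\ensuremath{\mathrm{IZF}_R^-}}
\newcommand{\lz}{\ensuremath{\lambda Z}}
\newcommand{\lzg}{\ensuremath{\lambda Z^g}}
\newcommand{\fst}{\operatorname{fst}}
\newcommand{\snd}{\operatorname{snd}}
\newcommand{\inl}{\operatorname{inl}}
\newcommand{\inr}{\operatorname{inr}}
\newcommand{\case}{\operatorname{case}}
\newcommand{\magic}{\operatorname{magic}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\prop}{\operatorname{prop}}
\newcommand{\axrep}{\operatorname{axRep}}
\newcommand{\axprop}{\operatorname{axProp}}
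\newcommand{\Lab}{\operatorname{Lab}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\llet}[3]{\mathrm{let}\ [#1]:=#2\ \mathrm{in}\ #3}
\newcommand{\ld}{\lambda\_\,.\,}
\newcommand{\st}{{\star}}
\newcommand{\con}{\triangleright}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Strong Normalization of IZF under Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moczyd\l owski's calculus \lz\ represents proofs in intuitionistic set theory
with Replacement, and its closed terms normalize under lazy evaluation. We
determine exactly when its open terms normalize: all terms typable in a context
$\Gamma$ do so if and only if the theory together with $\Gamma$ is
1-consistent. The same condition is equivalent to strong normalization of a
reduction which contracts logical redexes anywhere, and set-theoretic redexes
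wherever they depend only on hypotheses from $\Gamma$. Each instance is proved
in the theory itself, without Extensionality or Collection. The result extends
to IZF with Collection, where normalization is equivalent to the 1-consistency
of ZF. We also confirm a conjecture of Moczyd\l owski on the numerical
existence property.
\end{abstract}

\maketitle

\section{Introduction}

A normalization theorem for a set theory can be measured in four ways:
\begin{itemize}
\item Terms: it may cover closed proofs only, or also proofs from hypotheses.
\item Reductions: it may cover one evaluation strategy, or every order of
reduction.
\item Axioms: it may or may not cover $\in$-induction, Replacement and
Collection.
\item Assumptions: its proof may need more strength than its statement does.
\end{itemize}

Intuitionistic Zermelo--Fraenkel set theory comes in a version \izfr\ with
Replacement and a version \izfc\ with Collection. Moczyd\l owski \cite{Moc08}
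defined a typed lambda calculus \lz\ for \iizf, the intensional form of \izfr,
and proved that its closed terms normalize under lazy evaluation. His proof
works in ZF and uses Collection; he suggests that \izfc\ would probably
suffice. A companion paper \cite{Moc07} adds inaccessible sets, again for
closed terms and lazy evaluation. Adapting an example of Crabb\'e, he also
showed that unrestricted reduction does not terminate, and that normalization
can fail in a non-empty context.

How far does normalization extend? Call a theory \emph{1-consistent} if every
$\Sigma^0_1$ sentence it proves is true. Given a set $X$ of proof variables,
let $\Rightarrow_X$ contract any logical redex, and any set-theoretic redex
whose free proof variables lie in $X$, at any position in a term. To make this
meaningful for $\in$-induction, each recursive call records the membership
proof that justifies it. Let $T$ be \iizf, possibly extended by constants such
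as inaccessible sets.

\begin{thm}\label{main}
Let $\Gamma$ be a context with set of proof variables $X$. The following are
equivalent, provably in primitive recursive arithmetic.
\begin{enumerate}
\item $T+\Gamma$ is 1-consistent.
\item Every term typable in an extension $\Gamma,\Delta$ of $\Gamma$ is
strongly normalizing for $\Rightarrow_X$.
\item Every \lz\ term typable in $\Gamma$ normalizes under lazy evaluation.
\end{enumerate}
Moreover, $T+\Gamma$ proves each instance of \textup{(2)}.
\end{thm}

The hypotheses in $\Delta$ are arbitrary and may be contradictory. The
normalization theorem of \cite{Moc08} is statement (3) for empty $\Gamma$. We
thus strengthen its conclusion to strong normalization, find all the contexts
in which it holds, and reduce its assumptions to the least possible. Plain
consistency of $T+\Gamma$ is not enough. Theorem~\ref{coll} gives the same
three equivalences for Collection, treated as an axiom that computes. As an
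application we prove the conjecture of \cite[Section~7]{Moc08} that the
numerical existence property of \iizf\ cannot be put in its usual form.

The proof uses reducibility candidates that carry a truth value: a candidate
contains a closed term exactly when its formula is true. A set is interpreted
by itself, together with a labelling of its elements by realizers. The
interpretation of a set term then needs no bound on ranks, and this removes
Collection from the proof.

Two limits should be stated. The restriction on set-theoretic redexes cannot
be dropped, by Crabb\'e's example, so we do not eliminate all cuts under
arbitrary hypotheses. And although we identify normalization with the
1-consistency of \izfr, we do not settle the old problem of how the strength of
\izfr\ compares with that of ZF.

Section~\ref{theory} presents the theories and Section~\ref{calculus} the
calculus. We define realizability in Section~\ref{real} and prove
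Theorem~\ref{main} in Section~\ref{norm}. Applications follow in
Section~\ref{apps}, Collection in Section~\ref{collection}, and a comparison
with earlier work in Section~\ref{related}.

\section{\izfr}\label{theory}

\subsection{Axioms}

The logic is intuitionistic first-order logic without equality, and the only
relation symbol is $\in$. We write $t=u$ for
$\forall c.\ c\in t\leftrightarrow c\in u$, $0$ for $\emptyset$, $t^+$ for
$\bigcup\{t,\{t,t\}\}$, and $\overline n$ for the $n$-th numeral. The theory
\iizf\ of \cite{Moc08} consists of the schema of $\in$-induction and the
\emph{class axioms}
\[
\forall\vec a\,\forall c.\ c\in t_A(\vec a)\leftrightarrow\phi_A(c,\vec a)
\]
given by the following table. Terms and formulas are generated simultaneously.
\[
\begin{array}{ll}
t_A & \phi_A\\ \hline
\emptyset & \bot\\
\{a,b\} & c=a\lor c=b\\
\bigcup a & \exists b\in a.\ c\in b\\
P(a) & \forall b.\ b\in c\to b\in a\\
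\omega & c=0\lor\exists b\in\omega.\ c=b^+\\
S_\phi(a,\vec f) & c\in a\land\phi(c,\vec f)\\
R_\phi(a,\vec f) & (\forall d\in a\,\exists!e.\ \phi(d,e,\vec f))\land
\exists d\in a.\ \phi(d,c,\vec f)
\end{array}
\]
Adding the Leibniz schema $a=b\to\phi(a)\to\phi(b)$ gives \izfr.

The axiom for $\omega$ mentions $\omega$. We allow a primitive recursive list
$k_1,k_2,\dots$ of further constants with class axioms of the same kind. The
formula $\phi_{k_i}$ does not involve $k_j$ for $j>i$. It involves $k_i$ only
as the right-hand side of atomic formulas that are not to the left of any
implication, and never inside another term. The inaccessibility axioms of
\cite{Moc07} can be written in this form. From now on $T$ is \iizf\ with any
such list, possibly empty, and with the schemas extended to the new language.

\subsection{Working without extensionality}

We will reason inside $T$, so we need a few substitutes for extensionality.
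Define $a\doteq b$ as $\forall c.\ a\in c\to b\in c$. A class \emph{is a set}
if some set has exactly its elements.

\begin{lemma}\label{tools}
$T$ proves the following, for every formula $\theta$ and term $t$.
\begin{enumerate}
\item $a\doteq a$, and $a\doteq b\to\theta(a)\to\theta(b)$.
\item If $\{e\mid\theta(d,e)\}$ is a set for each $d\in a$, then
$\{e\mid\exists d\in a.\ \theta(d,e)\}$ is a set. Every class has a term that
denotes it whenever it is a set.
\item The class $\{e\mid e\doteq t\}$ is a set. There is a term $(a,b)$ such
that $(a,b)\doteq(a',b')$ implies $a\doteq a'$ and $b\doteq b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $a\doteq b$ to $\{c\in\{a,a\}\mid\theta(c)\}$. In particular
$\doteq$ is an equivalence relation and implies $=$.

For (2), let $\psi(d,b)$ be $\forall e.\ e\in b\leftrightarrow\theta(d,e)$.
Any two solutions $b$ satisfy $=$, so the hypothesis gives
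$\forall d\in a\,\exists!b.\ \psi$. The term $\bigcup R_\psi(a)$ then has the
required elements. For the second claim take $a=\{0,0\}$.

For (3), put
$\lfloor a,b\rfloor=\{c\in\{a,b\}\mid c\doteq a\lor c\doteq b\}$ and
$(a,b)=\lfloor\lfloor a,a\rfloor,\lfloor a,b\rfloor\rfloor$. The first claim is
witnessed by $\lfloor t,t\rfloor$. Suppose $(a,b)\doteq(a',b')$. The set
$\lfloor a,a\rfloor$ is $\doteq$ to $\lfloor a',a'\rfloor$ or to
$\lfloor a',b'\rfloor$, so $a\doteq a'$. In the same way $b\doteq a'$ or
$b\doteq b'$, and symmetrically $b'\doteq a$ or $b'\doteq b$. Each case gives
$b\doteq b'$.
\end{proof}

Arithmetic is interpreted as usual. In detail, $c\in d^+$ holds iff $c\in d$ or
$c=d$. Let $\mathbb N$ be the intersection of the subsets of $\omega$ that
contain $0$ and are closed under successor. By $\in$-induction, $d^+=e^+$
implies $d=e$, and each element of $\omega$ is transitive and is $=$ to an
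element of $\mathbb N$. Induction on $\mathbb N$ shows that $=$ and $\doteq$
agree there. Hence $(\mathbb N,\doteq)$ satisfies the Peano axioms, with
induction for all formulas of $T$. Arithmetical statements about elements of
$\omega$ refer to the corresponding elements of $\mathbb N$, so they respect
$=$. So does membership in $\omega$.

\section{The \lz\ calculus}\label{calculus}

\subsection{Terms and types}

We use $x,y,z$ for proof variables. The terms of \lz\ are
\begin{align*}
M::={}&x\mid\lambda x{:}\phi.\,M\mid M\,N\mid\lambda a.\,M\mid M\,t\mid
\pr{M,N}\mid\fst M\mid\snd M\mid\inl M\mid\inr M\\
&\mid\case(M,x{:}\phi.\,N,x{:}\psi.\,O)\mid[t,M]\mid\llet{a,x{:}\phi}{M}{N}
\mid\magic M\\
&\mid\axrep(t,\vec u,M)\mid\axprop(t,\vec u,M)\mid\ind_\phi(\vec t,M).
\end{align*}
The first two lines are the usual proof terms of natural deduction for $\to$,
$\forall$, $\land$, $\lor$, $\exists$ and $\bot$, with the usual typing rules.
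There is a pair $\axrep$, $\axprop$ for each class axiom $A$. Writing
$\Prog_\phi$ for
$\forall c.\ (\forall b.\ b\in c\to\phi(b,\vec t))\to\phi(c,\vec t)$, the
remaining rules are
\[
\frac{\Gamma\vdash M:\phi_A(t,\vec u)}
{\Gamma\vdash\axrep(t,\vec u,M):t\in t_A(\vec u)}
\qquad
\frac{\Gamma\vdash M:t\in t_A(\vec u)}
{\Gamma\vdash\axprop(t,\vec u,M):\phi_A(t,\vec u)}
\]
\[
\frac{\Gamma\vdash M:\Prog_\phi}
{\Gamma\vdash\ind_\phi(\vec t,M):\forall a.\ \phi(a,\vec t)}
\]
A context $\Gamma$ is a finite set of declarations $x:\phi$. We write
$T+\Gamma$ for $T$ with these formulas added, their free variables being
parameters. A term is \emph{$X$-closed} if its free proof variables lie in $X$,
and \emph{closed} if it has none. It may have free first-order variables.

\subsection{Reduction rules}

The \emph{logical contractions} are
\begin{gather*}
(\lambda x{:}\phi.\,M)\,N\con M[x:=N]\qquad(\lambda a.\,M)\,t\con M[a:=t]\\
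\fst\pr{M,N}\con M\qquad\snd\pr{M,N}\con N\\
\case(\inl M,x.N,x.O)\con N[x:=M]\qquad\case(\inr M,x.N,x.O)\con O[x:=M]\\
\llet{a,x{:}\phi}{[t,M]}{N}\ \con\ N[a:=t][x:=M],
\end{gather*}
and the \emph{set-theoretic contractions} are
\begin{gather*}
\axprop(t,\vec u,\axrep(t,\vec u,M))\con M\\
\ind_\phi(\vec t,M)\con
\lambda c.\,M\,c\,(\lambda b.\,\lambda x{:}b\in c.\ \ind_\phi(\vec t,M)\,b).
\end{gather*}
\emph{Lazy evaluation} $\to$ performs a contraction in an evaluation context
$E$. This is a possibly empty nest of eliminations (applications of either
kind, projections, case, let, magic, $\axprop$) with the hole in the principal
position. A \emph{value} is an abstraction, a pair, an injection, a term
$[t,M]$ or an $\axrep$ term.

The contractum of an $\ind$ term contains that term again, with no trace of the
hypothesis $x$ that permits the recursive call. We record this dependence.

\begin{definition}
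The calculus \lzg\ has terms $\ind_\phi(\vec t,M;G)$ in place of
$\ind_\phi(\vec t,M)$. The \emph{guard} $G$ may have any type in the current
context. The contraction becomes
\[
\ind_\phi(\vec t,M;G)\con
\lambda c.\,M\,c\,(\lambda b.\,\lambda x{:}b\in c.\ \ind_\phi(\vec t,M;x)\,b).
\]
We regard a \lz\ term as a \lzg\ term by using $\lambda x{:}\bot.\,x$ for all
guards.
\end{definition}

\begin{definition}
Let $X$ be a finite set of proof variables; bound variables are always chosen
outside $X$. For \lzg\ terms, $M\Rightarrow_X M'$ means that $M'$ results from
contracting, at any position in $M$, a logical redex or an $X$-closed
set-theoretic redex.
\end{definition}

Statement (2) of Theorem~\ref{main} is about all \lzg\ terms.

\subsection{Properties}

The facts in this subsection are syntactic. They hold whatever the class axioms
are.

\begin{lemma}\label{basic}
In \lz\ the following hold.
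\begin{enumerate}
\item $T+\Gamma\vdash\phi$ iff $\Gamma\vdash M:\phi$ for some $M$.
\item Typing is preserved by weakening, substitution and contraction of redexes.
\item A typable term with no $\to$-reduct is a value or has the form $E[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (1) and (2) are in \cite[Section~4.3]{Moc08}, where the class axioms are
treated uniformly. For (3) use induction on the term. An $\ind$ term always
reduces. The principal argument of an irreducible elimination is irreducible.
If it were a value, its type would make it the matching introduction and there
would be a redex; and no value has type $\bot$. So it has the form $E[x]$.
\end{proof}

\begin{lemma}\label{lazy}
The relation $\Rightarrow_X$ preserves types and is locally confluent. If an
$X$-closed \lz\ term is strongly normalizing for $\Rightarrow_X$, then it
normalizes for $\to$.
\end{lemma}

\begin{proof}
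Types are preserved as in Lemma~\ref{basic}(2), since the new guard $x$ has
type $b\in c$. Redexes do not overlap. An $X$-closed redex stays $X$-closed
when it is copied, reduced internally, or subjected to a substitution for a
bound variable. So the usual proof of local confluence applies.

For the last claim, note that an evaluation context passes under no binder and
enters no guard. If deleting the guards from an $X$-closed term $N$ gives $M$,
and $M\to M'$, then the corresponding redex of $N$ is $X$-closed. Contracting
it gives an $X$-closed term from which deleting the guards gives $M'$.
\end{proof}

By Newman's lemma, the terms in Theorem~\ref{main}(2) have unique normal forms.

\section{Realizability}\label{real}

\subsection{Skeletons}

Our realizers are proof terms without their first-order content. A
\emph{skeleton} is generated by
\begin{align*}
M::={}&x\mid\st\mid\lambda x.\,M\mid M\,N\mid\pr{M,N}\mid\fst M\mid\snd M
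\mid\inl M\mid\inr M\\
&\mid\case(M,x.N,x.O)\mid\rep M\mid\prop M\mid\ind(M;G),
\end{align*}
where $\st$ is a constant. We write $\ld M$ for an abstraction whose variable
is not free in $M$, and put
\[
M^\flat=\ld\lambda x.\,\ind(M;x)\,\st,\qquad M^\sharp=\ld M\,\st\,M^\flat.
\]
The relation $\Rightarrow$ contracts, at any position, the redexes for
application, projections and case. It also performs
\[
\prop(\rep M)\con M\qquad\text{and}\qquad\ind(M;G)\con M^\sharp
\]
at any position, provided that the redex has no free variables. Reduction
creates no free variables, and $M\Rightarrow M'$ implies
$M[x:=N]\Rightarrow M'[x:=N]$.

The skeleton $|M|$ of a \lzg\ term is obtained by dropping annotations, writing
$\rep$ and $\prop$ for $\axrep$ and $\axprop$, and using the clauses
\begin{gather*}
|\lambda a.\,M|=\ld|M|\qquad|M\,t|=|M|\,\st\qquad|[t,M]|=\inl|M|\\
|\llet{a,x}{M}{N}|=\case(|M|,x.|N|,x.|N|)\qquad
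|\magic M|=\case(|M|,x.\st,x.\st).
\end{gather*}
Let $|M|_X$ be $|M|$ with $\st$ substituted for the variables in $X$.

\begin{lemma}\label{sim}
If $M\Rightarrow_X M'$, then $|M|_X$ reduces to $|M'|_X$ in at least one step.
\end{lemma}

\begin{proof}
We have $|M[x:=N]|=|M|[x:=|N|]$ and $|M[a:=t]|=|M|$. So each contraction
becomes a contraction, and an $X$-closed redex becomes a closed one. Every
proof subterm leaves at least one copy in the skeleton.
\end{proof}

Let $\SN$ be the set of skeletons for which some number bounds the lengths of
all reduction sequences, and let $\nu(M)$ be the least bound. Reduction is
finitely branching, so $M\in\SN$ is a $\Sigma^0_1$ statement. Abstractions,
pairs, injections and $\rep$ terms are \emph{introductions}. All other
skeletons, including $\st$ and the $\ind$ terms, are \emph{neutral}.

For the rest of this section we work in $T$, with skeletons coded as elements
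of $\mathbb N$. Statements about formulas or classes are schemas.

\subsection{Labellings}

Call a set $H$ \emph{coherent} if each of its elements is a pair $(a,r)$ such
that every element of $r$ is a triple $(N,b,s)$ with $N$ a skeleton, $b\in a$
and $(b,s)\in H$. We say that $r$ is a \emph{labelling} of $a$, written
$\Lab(a,r)$, if $(a,r)$ belongs to a coherent set. Let
\[
\Tr(a)=\{(N,b,s)\mid N\text{ is a skeleton},\ b\in a,\ \Lab(b,s)\}.
\]

\begin{lemma}\label{lab}
$\Lab(a,r)$ holds iff $r\subseteq\Tr(a)$. The class $\Tr(a)$ is a set.
\end{lemma}

\begin{proof}
The forward implication is immediate. Suppose $r\subseteq\Tr(a)$. For an
element $e\doteq(N,b,s)$ of $r$, let $H_e$ be the intersection of all coherent
sets containing $(b,s)$. It is a set by Separation. It is coherent, because
pairs and triples determine their components up to $\doteq$. By
Lemma~\ref{tools}, the union of the $H_e$ together with $(a,r)$ is a set, and
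it is coherent.

The second claim is proved by $\in$-induction. For $b\in a$, the labellings of
$b$ are exactly the elements of $P(\Tr(b))$. Three uses of
Lemma~\ref{tools}(2), for $s$, $b$ and $N$, show that $\Tr(a)$ is a set.
\end{proof}

By Lemma~\ref{tools}(2) we may treat $\Tr(a)$ as a term. Note that $\emptyset$
is a labelling of every set.

\subsection{Candidates}

\begin{definition}
A class $C$ of skeletons is a \emph{candidate for} a statement $p$ if:
\begin{itemize}
\item[(C1)] $C\subseteq\SN$.
\item[(C2)] $C$ is closed under reduction.
\item[(C3)] If $M$ is neutral, all its one-step reducts are in $C$, and $p$
holds in case $M$ is closed, then $M\in C$.
\item[(C4)] If $C$ has a closed element, then $p$ holds.
\end{itemize}
\end{definition}

So $C$ contains all variables, and it contains $\st$ iff $p$ holds. When $M$
has a one-step reduct, the last premise of (C3) follows from the others: a
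reduct of a closed skeleton is closed, and (C4) applies to it.

For a statement $p$ and a property $Q$ of skeletons, let $\mathcal C(p,Q)$
consist of the $M\in\SN$ such that, whenever $M\Rightarrow^*P$,
\[
(P\text{ is closed}\to p)\quad\text{and}\quad
(P\text{ is an introduction}\to Q(P)).
\]
It is immediate that $\mathcal C(p,Q)$ is a candidate for $p$.

\subsection{The realizability relation}

To each first-order variable $a$ we attach a new variable $a^*$, which will
range over labellings of $a$. We define a term $t^*$ of $T$ for each term $t$,
and a formula $M\Vdash\phi$ of $T$ for each formula $\phi$.

\begin{definition}
For the negative connectives,
\[
\begin{array}{lcl}
M\Vdash\phi\to\psi&\text{iff}&M\,N\Vdash\psi\text{ for all }N\Vdash\phi,\\
M\Vdash\phi\land\psi&\text{iff}&\fst M\Vdash\phi\text{ and }\snd M\Vdash\psi,\\
M\Vdash\forall a.\,\phi&\text{iff}&M\,\st\Vdash\phi
\text{ for all }a,a^*\text{ with }\Lab(a,a^*).
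\end{array}
\]
For any other formula $\theta$, $M\Vdash\theta$ means
$M\in\mathcal C(\theta,Q_\theta)$, where $Q_\theta(P)$ is as follows.
\[
\begin{array}{ll}
\theta&Q_\theta(P)\\ \hline
\bot&\bot\\
\phi\lor\psi&P\text{ is }\inl N\text{ with }N\Vdash\phi,
\text{ or }\inr N\text{ with }N\Vdash\psi\\
\exists a.\,\phi&P\text{ is }\inl N,\text{ and }N\Vdash\phi
\text{ for some }a,a^*\text{ with }\Lab(a,a^*)\\
s\in t&\text{if }P\text{ is closed and is }\rep N,
\text{ then }(N,s,s^*)\in t^*
\end{array}
\]
If $t_A$ does not occur in $\phi_A$, put
\[
t_A(\vec a)^*=\{(N,c,c^*)\in\Tr(t_A(\vec a))\mid
N\text{ is closed and }N\Vdash\phi_A(c,\vec a)\},
\]
and obtain $t_A(\vec u)^*$ by substituting $\vec u,\vec u^{\,*}$ for
$\vec a,\vec a^{\,*}$. If $k$ is $\omega$ or one of the $k_i$, let $F(r)$ be
the set defined in the same way from $\phi_k$, with a variable $r$ in place of
$k^*$. Let $k^*$ be the intersection of all $r\subseteq\Tr(k)$ with
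$F(r)\subseteq r$.
\end{definition}

The definition proceeds by recursion on the generation of symbols, since
$\phi_A$ involves only earlier symbols and possibly $t_A$ itself. It commutes
with substitution: $M\Vdash\phi[a:=t]$ is the formula
$(M\Vdash\phi)[a,a^*:=t,t^*]$. By Lemma~\ref{lab}, $\Lab(t,t^*)$ holds for
every term $t$ that is not a variable.

\begin{lemma}\label{cand}
The class $\{M\mid M\Vdash\phi\}$ is a candidate for $\phi$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. Only the negative connectives need an argument, and
(C2) is immediate for them.

Consider $\phi\to\psi$. For (C1), apply $M$ to a variable. For (C4), let $M$ be
a closed realizer and assume $\phi$. Then $\st\Vdash\phi$, so $M\,\st$ is a
closed realizer of $\psi$, and $\psi$ holds. For (C3), let $M$ satisfy its
premises. We show $M\,N\Vdash\psi$ for $N\Vdash\phi$ by induction on $\nu(N)$.
Since $M$ is neutral, the reducts of $M\,N$ have the form $M'N$ or $M\,N'$, and
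these realize $\psi$. If $M\,N$ is closed, then $\phi\to\psi$ holds by
assumption and $\phi$ holds by (C4), so $\psi$ holds. Now (C3) for $\psi$
applies.

For $\land$ and $\forall$, properties (C1), (C3) and (C4) follow directly from
the same properties of $\fst M$, $\snd M$ and $M\,\st$. For $\forall$ we use
that every set has a labelling.
\end{proof}

The next lemma is the place where the proof in \cite{Moc08} needs rank bounds
and Collection.

\begin{lemma}\label{key}
If $N$ is closed and $\Lab(c,c^*)$, then $(N,c,c^*)\in t_A(\vec u)^*$ iff
$N\Vdash\phi_A(c,\vec u)$.
\end{lemma}

\begin{proof}
If $N\Vdash\phi_A(c,\vec u)$, then $\phi_A(c,\vec u)$ is true by (C4). The
class axiom gives $c\in t_A(\vec u)$, so $(N,c,c^*)\in\Tr(t_A(\vec u))$. This
proves the claim when $t_A$ does not occur in $\phi_A$.

For a constant $k$ it remains to see that $k^*$ and $F(k^*)$ have the same
elements. The variable $r$ enters $N\Vdash\phi_k$ only through the clause for
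atomic formulas $s\in k$, and these are not to the left of an implication. By
induction on the subformulas of $\phi_k$, the operator $F$ is monotone. Hence
$F(k^*)\subseteq r$ for every $r$ in the intersection defining $k^*$, that is,
$F(k^*)\subseteq k^*$. Then $F(F(k^*))\subseteq F(k^*)$, and so
$k^*\subseteq F(k^*)$.
\end{proof}

\subsection{Closure properties}

\begin{lemma}\label{intro}
\leavevmode
\begin{enumerate}
\item If $M[x:=N]\Vdash\psi$ for all $N\Vdash\phi$, then
$\lambda x.\,M\Vdash\phi\to\psi$.
\item If $M\Vdash\phi$, then $(\ld M)\,\st\Vdash\phi$.
\item If $M\Vdash\phi$ and $N\Vdash\psi$, then $\pr{M,N}\Vdash\phi\land\psi$.
\item If $M\Vdash\phi$, then $\inl M\Vdash\phi\lor\psi$ and
$\inr M\Vdash\psi\lor\phi$. If moreover $\Lab(a,a^*)$, then
$\inl M\Vdash\exists a.\,\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), taking $N=x$ shows $M\in\SN$. The hypothesis passes to reducts of $M$.
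We prove $(\lambda x.\,M)\,N\Vdash\psi$ by induction on $\nu(M)+\nu(N)$. This
skeleton is neutral. Its reduct $M[x:=N]$ realizes $\psi$ by hypothesis, and
its other reducts do so by induction. So (C3) applies. Claims (2) and (3) are
proved in the same way.

In (4), each reduct of $\inl M$ is $\inl M'$ with $M'\Vdash\phi$. If it is
closed, then $\phi$ holds by (C4). The same goes for $\inr M$.
\end{proof}

\begin{lemma}\label{caselem}
Let $M\in\mathcal C(p,Q)$ and $N,O\in\SN$. Suppose that
\begin{enumerate}
\item $Q(\inl P)$ implies $N[x:=P]\Vdash\theta$, and $Q(\inr P)$ implies
$O[x:=P]\Vdash\theta$;
\item $p$ implies that $N[x:=\st]\Vdash\theta$ or $O[x:=\st]\Vdash\theta$.
\end{enumerate}
Then $\case(M,x.N,x.O)\Vdash\theta$.
\end{lemma}

\begin{proof}
The hypotheses pass to reducts of $M$, $N$ and $O$, so we use induction on
$\nu(M)+\nu(N)+\nu(O)$. Internal reducts realize $\theta$ by induction. A
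contraction at the root gives a realizer by (1). If the whole skeleton is
closed, then $M$ is closed and $p$ holds. Then (2) gives a closed realizer of
$\theta$, so $\theta$ holds. Now apply (C3).
\end{proof}

\begin{lemma}\label{axlem}
Assume $\Lab(t,t^*)$. If $N\Vdash\phi_A(t,\vec u)$, then
$\rep N\Vdash t\in t_A(\vec u)$. If $M\Vdash t\in t_A(\vec u)$, then
$\prop M\Vdash\phi_A(t,\vec u)$.
\end{lemma}

\begin{proof}
Each reduct of $\rep N$ is $\rep N'$ with $N'\Vdash\phi_A(t,\vec u)$. If it is
closed, then $(N',t,t^*)\in t_A(\vec u)^*$ by Lemma~\ref{key}, and in
particular $t\in t_A(\vec u)$.

For the second claim use induction on $\nu(M)$. Internal reducts are covered by
induction. A contraction at the root is possible only if $M$ is a closed
skeleton $\rep N$. In that case $(N,t,t^*)\in t_A(\vec u)^*$, so
$N\Vdash\phi_A(t,\vec u)$ by Lemma~\ref{key}. Finally, if $\prop M$ is closed,
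then $t\in t_A(\vec u)$ by (C4), so $\phi_A(t,\vec u)$ holds. Apply (C3).
\end{proof}

\begin{lemma}\label{indlem}
If $M\Vdash\Prog_\phi$ and $G\in\SN$, then
$\ind(M;G)\Vdash\forall a.\,\phi(a)$.
\end{lemma}

\begin{proof}
Let $I(a)$ say that $M^\sharp\,\st\Vdash\phi(a)$ for every labelling $a^*$ of
$a$ and every closed $M\Vdash\Prog_\phi$. We first prove the following.

\smallskip
\emph{Claim.} Let $\Lab(a,a^*)$, and let $\mathcal G\subseteq\SN$ be closed
under reduction. Suppose that $I(a)$ holds if $\mathcal G$ has a closed
element. Then $\ind(M;G)\,\st\Vdash\phi(a)$ for all $M\Vdash\Prog_\phi$ and
$G\in\mathcal G$.
\smallskip

Use induction on $\nu(M)+\nu(G)$. Reductions inside $M$ or $G$ are covered by
induction. The only other possible reduct is $M^\sharp\,\st$. It arises exactly
when $M$ and $G$ are both closed, and then it realizes $\phi(a)$ by $I(a)$. In
particular, if the skeleton is closed, then it has a reduct. So (C3) proves the
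claim.

Next we prove $I(a)$ by $\in$-induction. Fix $a^*$ and a closed
$M\Vdash\Prog_\phi$. Given $\Lab(b,b^*)$, let
$\mathcal G=\{G\mid G\Vdash b\in a\}$. If $\mathcal G$ has a closed element,
then $b\in a$, so $I(b)$ holds by the induction hypothesis. By the claim,
$\ind(M;G)\,\st\Vdash\phi(b)$ for all $G\in\mathcal G$. Lemma~\ref{intro}(1,2)
now gives
\[
M^\flat\Vdash\forall b.\ b\in a\to\phi(b).
\]
Hence $M\,\st\,M^\flat\Vdash\phi(a)$, and $M^\sharp\,\st\Vdash\phi(a)$ by
Lemma~\ref{intro}(2). This is $I(a)$.

The lemma is now the claim with $\mathcal G=\SN$.
\end{proof}

\section{Normalization}\label{norm}

\begin{thm}[Adequacy]\label{adequacy}
Let $x_1:\phi_1,\dots,x_n:\phi_n\vdash M:\phi$ in \lzg. Then $T$ proves: if
$\Lab(a,a^*)$ for each free first-order variable $a$ of this sequent, and
$N_i\Vdash\phi_i$ for each $i$, then
\[
|M|[x_1,\dots,x_n:=N_1,\dots,N_n]\Vdash\phi.
\]
The proof in $T$ is obtained primitive recursively from the typing derivation.
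\end{thm}

\begin{proof}
We use induction on the derivation. A variable that is free in a premise but
not in the conclusion, and is not an eigenvariable, is given the labelling
$\emptyset$. Case on the last rule:
\begin{itemize}
\item A variable, or elimination of $\to$ or $\land$. The claim holds by
definition.
\item Elimination of $\forall$ with a term $t$. Instantiate the definition with
$t$ and $t^*$, and use that realizability commutes with substitution.
\item Introduction of $\to$, $\land$, $\lor$ or $\exists$. Use
Lemma~\ref{intro}, with the witness $t,t^*$ for $\exists$.
\item Introduction of $\forall$. The eigenvariable is not free in the $\phi_i$,
so the induction hypothesis applies to all $a,a^*$ with $\Lab(a,a^*)$. Use
Lemma~\ref{intro}(2).
\item Elimination of $\psi_1\lor\psi_2$. Use Lemma~\ref{caselem}. The branches
are in $\SN$ by the induction hypothesis with a variable as realizer. Condition
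(1) is the induction hypothesis. So is condition (2), because a true $\psi_j$
is realized by $\st$.
\item Elimination of $\exists a.\,\psi$. The argument is the same, as $a$ is
not free in $\phi$ or the $\phi_i$. For condition (2), take a true witness $a$
and $a^*=\emptyset$.
\item Elimination of $\bot$. Both conditions of Lemma~\ref{caselem} are vacuous.
\item $\axrep$ or $\axprop$. Use Lemma~\ref{axlem}.
\item $\ind$. The guard is in $\SN$ by the induction hypothesis and (C1). Use
Lemma~\ref{indlem}.
\end{itemize}
Each step uses finitely many instances of the schemas of Section~\ref{real},
and the proofs of these are built by recursion on formulas.
\end{proof}

\begin{thm}[Strong normalization]\label{sn}
If $\Gamma,\Delta\vdash M:\phi$ in \lzg\ and $X$ is the set of proof variables
of $\Gamma$, then $T+\Gamma$ proves the $\Sigma^0_1$ sentence stating that the
$\Rightarrow_X$-sequences from $M$ have bounded length.
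\end{thm}

\begin{proof}
Work in $T+\Gamma$ and give each first-order variable the labelling
$\emptyset$. The formulas of $\Gamma$ hold, so $\st$ realizes them. Each
variable of $\Delta$ realizes its own formula. By Theorem~\ref{adequacy},
$|M|_X\Vdash\phi$, so $|M|_X\in\SN$. Lemma~\ref{sim} transfers the bound to $M$.
\end{proof}

For the converse we turn a proof of a $\Sigma^0_1$ sentence into an unbounded
search. That proof justifies the recursion, but the search never evaluates it.

\begin{thm}\label{converse}
If every \lz\ term typable in $\Gamma$ normalizes for $\to$, then $T+\Gamma$ is
1-consistent.
\end{thm}

\begin{proof}
By weakening and Lemma~\ref{basic}, every closed typable term evaluates to a
value of the same type. No value has type $\bot$, so $T$ is consistent.

Let $\sigma$ be $\exists n\in\omega.\ \rho(n)$ with $\rho$ primitive recursive,
and let $\Gamma\vdash O:\sigma$. Define
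\[
m=\{k\in\omega\mid\forall i\le k.\ \lnot\rho(i)\},\qquad
\chi(c,n)\ \equiv\ c\in\omega\land\rho(n+c).
\]
There are closed terms of the following types:
\[
\begin{array}{l}
Z:0\in\omega,\qquad U:\forall n.\ n\in\omega\to n^+\in\omega,\\
D:\forall n.\ n\in\omega\to\rho(n)\lor\lnot\rho(n),\qquad
B:\sigma\to\chi(m,0),\\
K:\forall c,n.\ n\in\omega\to\chi(c,n)\to\lnot\rho(n)\to
\bigl(\textstyle\bigcup c\in c\land\chi(\bigcup c,n^+)\bigr).
\end{array}
\]
For $B$, note that under $\sigma$ the set $m$ is $=$ to the least witness. For
$K$, the hypotheses exclude $c=0$, so $c=d^+$ for some $d\in\omega$. Since $d$
is transitive, $\bigcup c=d$. Thus $\bigcup c$ belongs to $c$ and to $\omega$,
and $\rho(n^++\bigcup c)$ holds.

Let $\vartheta(c)$ be $\forall n.\ n\in\omega\to\chi(c,n)\to\sigma$. With proof
variables $f,p,q,y,z$, and omitting annotations, put
\begin{align*}
W=\lambda c\,f\,n\,p\,q.\ \case\bigl(&D\,n\,p,\ \ y.\,[n,\pr{p,y}],\\
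&z.\,f\,(\textstyle\bigcup c)\,(\fst(K\,c\,n\,p\,q\,z))\,n^+\,(U\,n\,p)\,
(\snd(K\,c\,n\,p\,q\,z))\bigr).
\end{align*}
Then $W$ is closed and has type $\Prog_\vartheta$. Let $J=\ind_\vartheta(W)$.
The term
\[
L_0=J\,m\,0\,Z\,(B\,O)
\]
has type $\sigma$ in $\Gamma$, so its evaluation stops after some number $\ell$
of steps.

Suppose the evaluation reaches a term $L_k=J\,c_k\,\overline k\,P_k\,Q_k$, where
$P_k$ is closed of type $\overline k\in\omega$. It continues to a case
expression on $D\,\overline k\,P_k$, with $\lambda b.\,\lambda x.\,J\,b$
substituted for $f$. The term $D\,\overline k\,P_k$ is closed, so it evaluates
to an injection. If this is a left injection, then $T\vdash\rho(\overline k)$.
As $T$ is consistent and refutes every false instance of $\rho$, the statement
$\rho(k)$ is true. If it is a right injection, the evaluation reaches a term
$L_{k+1}$ of the same form, with $c_{k+1}=\bigcup c_k$ and
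$P_{k+1}=U\,\overline k\,P_k$. Each round takes at least one step, so $\rho(k)$
is true for some $k\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{sn} gives the last sentence of the theorem and the implication
from (1) to (2). Lemma~\ref{lazy} leads from (2) to (3), and
Theorem~\ref{converse} from (3) to (1). Outside $T$, these arguments use only
primitive recursive transformations of terms and proofs, and induction along
given finite reduction sequences. So they can be carried out in primitive
recursive arithmetic.
\end{proof}

\section{Applications}\label{apps}

In this section $T$ is \iizf. By \cite[Section~8]{Moc08}, \izfr\ proves a
sentence iff \iizf\ proves its relativization to a certain inner model, which
has the same $\omega$. So the two theories prove the same arithmetical
sentences.

\begin{corollary}[Exact strength]
Over primitive recursive arithmetic, normalization of closed \lz\ terms is
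equivalent to the 1-consistency of \izfr. Normalization in the context
$x:\forall a.\ 0\in a\lor\lnot\,0\in a$ is equivalent to the 1-consistency of
ZF.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{main} for the empty context. The hypothesis in
the second claim yields every instance of excluded middle, by Separation. With
excluded middle, \izfr\ is a definitional extension of ZF, and the inner model
applies as before.
\end{proof}

Thus \iizf\ proves the normalization of each of its proofs. By G\"odel's second
incompleteness theorem, if it is consistent it cannot prove that all of them
normalize.

The non-terminating example in \cite{Moc08} uses a contradictory hypothesis
$t\in0$. The next corollary shows that contradiction is not the only obstacle.

\begin{corollary}
If \iizf\ is consistent, there is a context $\Gamma$ such that
$\iizf+\Gamma$ is consistent and some term typable in $\Gamma$ has an infinite
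lazy evaluation.
\end{corollary}

\begin{proof}
Let $\Gamma$ assume the $\Sigma^0_1$ sentence stating that there is a proof of
$\bot$ in \iizf. This sentence is false, and by G\"odel's theorem it is not
refutable. Apply Theorem~\ref{converse}.
\end{proof}

Normalization of open terms also tells us when two terms are provably
interchangeable.

\begin{thm}\label{identity}
Suppose \iizf\ is 1-consistent. If $\iizf\vdash s\doteq t$, then $s$ and $t$ are
the same term.
\end{thm}

\begin{proof}
Take a new variable $b$. There is a term $M$ with $x:s\in b\vdash M:t\in b$.
This context is 1-consistent with \iizf, as we see by substituting $\{s,s\}$ for
$b$. By Theorem~\ref{main} and Lemma~\ref{basic}, we may assume that $M$ is a
value or has the form $E[x]$. Since $b$ is a variable, no value has type
$t\in b$, and no elimination accepts a principal argument of type $s\in b$. So
$M$ is $x$, and the formulas $s\in b$ and $t\in b$ coincide.
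\end{proof}

From a proof of $\exists a\in\omega.\ \phi(a)$ in \iizf, Moczyd\l owski obtains
a term $t$ and a number $n$ with a proof of $\phi(t)\land t=\overline n$. He
conjectures that one cannot always conclude $\phi(\overline n)$
\cite[Section~7]{Moc08}. This is correct.

\begin{corollary}
Suppose \iizf\ is 1-consistent. There are a closed term $t$ and a formula
$\phi$ such that \iizf\ proves $t\in\omega\land\phi(t)\land t=0$, but does not
prove $\phi(\overline n)$ for any $n$.
\end{corollary}

\begin{proof}
Let $t$ be $\bigcup\emptyset$ and let $\phi(a)$ be $a\doteq t$. The term $t$ is
not a numeral, so Theorem~\ref{identity} applies.
\end{proof}

\section{Collection}\label{collection}

Let $T_C$ be $T$ with the schema
\[
(\mathrm{COLL}_\phi)\qquad\forall\vec f\,\forall a.\
(\forall c\in a\,\exists d.\ \phi)\to
\exists b\,\forall c\in a\,\exists d\in b.\ \phi.
\]
Theorem~\ref{main} already allows instances of this schema in $\Gamma$. There
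they are variables, which block evaluation. We now make them compute.

In general the set $b$ cannot be defined, since \izfc\ lacks the set existence
property \cite{FS85}. We therefore use a placeholder. Add a function symbol $V$
with the class axiom $c\in V(a)\leftrightarrow\exists e.\ e\in a$. The resulting
theory $T^V$ is inconsistent, but the syntactic Lemmas~\ref{basic}, \ref{lazy}
and \ref{sim} hold for it. In $T^V$ the following closed term has type
$\mathrm{COLL}_\phi$:
\begin{align*}
\mathrm{coll}_\phi=\lambda\vec f\,a\,y.\ \bigl[V(a),\
&\lambda c.\,\lambda x{:}c\in a.\\
&\llet{d,z}{y\,c\,x}{[d,\pr{\mathrm{VRep}(d,a,[c,x]),z}]}\bigr].
\end{align*}
A \emph{C-proof} is a term derived by the typing rules for $T$, in the language
of $T$, together with the axioms $\mathrm{coll}_\phi:\mathrm{COLL}_\phi$. The
formulas that have C-proofs in $\Gamma$ are exactly the theorems of
$T_C+\Gamma$. A C-proof reduces as a term of $T^V$, and all its reducts are
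typable there.

\begin{lemma}\label{colllem}
$T_C$ proves $|\mathrm{coll}_\phi|\Vdash\mathrm{COLL}_\phi$.
\end{lemma}

\begin{proof}
Fix $\vec f$ and $a$ with labellings. Consider the set of
$(P,c,c^*)\in\Tr(a)$ for which there are $d,d^*$ with $\Lab(d,d^*)$ and
$P\Vdash\phi(c,d)$. By Collection, some set $H$ contains such a pair $(d,d^*)$
for each of these triples. Let $b=\bigcup\bigcup H$ and $b^*=\Tr(b)$. Then
$d\in b$ whenever $(d,d^*)\in H$.

\smallskip
\emph{Claim.} Let $\Lab(c,c^*)$ and $G\Vdash c\in a$. If $P\Vdash\phi(c,d)$ for
some $d,d^*$ with $\Lab(d,d^*)$, then
\[
\inl\pr{\rep(\inl G),P}\Vdash\exists d.\ d\in b\land\phi(c,d).
\]

Since $G\in\SN$, it is decidable whether $G$ reduces to a closed skeleton. If
it does not, then neither does $\rep(\inl G)$, which therefore realizes
$d\in b$ for the given $d$. If it does, then $c\in a$, so we can choose
$(d,d^*)$ in $H$. Now $d\in b$, and every triple $(N,d,d^*)$ lies in $b^*$, so
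again $\rep(\inl G)\Vdash d\in b$. In both cases Lemma~\ref{intro}(3,4) proves
the claim.
\smallskip

Let $M\Vdash\forall c\in a\,\exists d.\ \phi$, and take $c,c^*,G$ as in the
claim. Then $M\,\st\,G\Vdash\exists d.\ \phi$. Put
$N=\inl\pr{\rep(\inl G),z}$ with $z$ new. The claim verifies the hypotheses of
Lemma~\ref{caselem}: we take $P=z$ to get $N\in\SN$, arbitrary $P$ for condition
(1), and $P=\st$ for condition (2). Hence
\[
\case(M\,\st\,G,z.N,z.N)\Vdash\exists d\in b.\ \phi.
\]
Apart from abstractions, this is the body of $|\mathrm{coll}_\phi|$. We finish
by Lemma~\ref{intro}, using $b,b^*$ as the witness for $\exists b$.
\end{proof}

\begin{thm}\label{coll}
Theorem~\ref{main} holds with $T_C$ in place of $T$ and C-proofs in place of
typable terms.
\end{thm}

\begin{proof}
Lemma~\ref{colllem} is the one new case of Theorem~\ref{adequacy}, now proved
in $T_C$. Theorem~\ref{sn} follows as before. In Theorem~\ref{converse} the term
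$O$ becomes a C-proof. It is never evaluated, so the argument is unchanged.
\end{proof}

\begin{corollary}
Let $T$ be \iizf. Over primitive recursive arithmetic, strong normalization of
all C-proofs for $\Rightarrow_\emptyset$ is equivalent to the 1-consistency of
ZF.
\end{corollary}

\begin{proof}
The inner model $\mathcal W$ of \cite[Section~8]{Moc08} is transitive and closed
under $=$. It contains every set of elements of $\mathcal W$ that is closed
under $=$. In $T_C$ it satisfies Collection: if $b$ collects witnesses from
$\mathcal W$, then $\{e\mid\exists d\in b.\ d\in\mathcal W\land e=d\}$ is a set
by Lemma~\ref{tools}(2), and it lies in $\mathcal W$. So $T_C$ and \izfc\ prove
the same arithmetical sentences. By Friedman's syntactic translations
\cite{Fri73b,Fri78}, \izfc\ and ZF prove the same $\Pi^0_2$ sentences. Apply
Theorem~\ref{coll} with empty $\Gamma$.
\end{proof}

The placeholder does no harm to extraction. Suppose $T_C$ is 1-consistent, and
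let $M$ be a closed C-proof of a sentence $\phi\lor\psi$. By Theorem~\ref{coll}
and Lemma~\ref{basic}, it evaluates to an injection, say $\inl N$. Adequacy
shows that $T_C$ proves $|N|\Vdash\phi$, and so $T_C$ proves $\phi$ by (C4).
This recovers the known disjunction property of IZF with Collection
\cite{Bee85} from normalization.

\section{Related work}\label{related}

The closest results are those of Moczyd\l owski \cite{Moc08,Moc07}. The
calculus \lz, its syntactic properties and the inner model are his. His
normalization theorems concern closed terms and lazy evaluation, and do not
cover Collection. The calculus of \cite{Moc07} also has rules for extensional
equality. We do not treat those rules, and reach the extensional theories
through the inner model.

Strong normalization was known for set theories without $\in$-induction. Bailin
\cite{Bai88} treats a theory that also lacks Replacement. Miquel \cite{Miq03}
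interprets \izfc\ without $\in$-induction in a strongly normalizing calculus,
and Dowek and Miquel \cite{DMa} eliminate cuts in a presentation of Zermelo set
theory. These calculi reduce under arbitrary hypotheses, which $\Rightarrow_X$
does only for logical redexes. Our theorems include $\in$-induction, and their
hypothesis is necessary as well as sufficient.

Several ingredients of the proof come from elsewhere. Reducibility candidates
are due to Girard \cite{GLT89}. Formalizing a reducibility argument in a theory
and then appealing to its 1-consistency is the method of relative normalization
of Dowek and Miquel \cite{DMb}. Pairing a set with information about its
elements goes back to the slash arguments of Friedman \cite{Fri73a} and Myhill
\cite{Myh73}, and our labellings are close to Rathjen's realizability with
truth \cite{Rat05}. Forbidding redexes that contain variables bound further out
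is the idea of combinatory weak reduction \cite{CH98}. Unbounded search by
well-founded recursion is a familiar device in type theory; Carneiro
\cite{Car26} recalls it and develops a transfinite version.

Friedman and \v S\v cedrov \cite{FS85} showed that \izfr\ does not prove
Collection. To our knowledge it is still open whether \izfr\ and ZF are
equiconsistent. Carneiro \cite{Car26} has recently proved the consistency of ZF
in a type theory without choice, using excluded middle. Our results give the
comparison of the two theories a computational form: the 1-consistency of
\izfr\ implies that of ZF exactly when the normalization of closed \lz\ terms
implies the normalization of closed C-proofs. We leave that question open.

\end{document}
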